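# Singularities and strong-faithfulness in discrete and nonparametric Bayesian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp bounds are established for the volume of the parameters of a Bayesian network that come within $\lambda$ of violating faithfulness. For every directed acyclic graph on variables with $k$ states, with conditional probabilities bounded away from zero, this volume is at most of order $\lambda^{k(k-1)/2}$ up to logarithms. Markov chains attain this exponent. For random parameters, the optimal sample size for learning a graph of bounded degree on $p$ nodes is shown to be of order $p^{2/(k-1)^2}\ln p$, and singularities force the PC algorithm to need a higher power of $p$ when $k\ge3$. For continuous variables with randomly perturbed conditional densities, the volume decays faster than every power of $\lambda$, and the PC algorithm succeeds with a sample size polylogarithmic in $p$.

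## 1 Introduction

Constraint-based methods for causal discovery, such as the PC algorithm [14], read a directed acyclic graph (DAG) off the conditional independences in the data. They fail when a dependence predicted by the graph is too weak to be detected. This paper asks how often that happens when the parameters are drawn at random. The known answers concern linear Gaussian models, and they are discouraging. We show that the answers are very different for variables with more than two states and for nonparametric models.

We first fix the model. Let $G=(V,E)$ be a DAG on $p$ nodes. We write $\mathrm{pa}(v)$ for the parents of $v$, and $\mathrm{fam}(v)=\{v\}\cup\mathrm{pa}(v)$. Each variable $X_v$ takes values in $[k]=\{1,\dots,k\}$, where $k\ge2$, and we set $r=k-1$. The joint distribution is
$$P(x)=\prod_{v\in V}\theta_v(x_v\mid x_{\mathrm{pa}(v)}).$$
The *table* $\theta_v$ has one *row*, a probability vector, for each value of the parents. Fix $0<\eta<1/k$. Our parameter space $\Omega$ is the polytope on which all entries of all tables are at least $\eta$, and our prior is the uniform distribution on $\Omega$.

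We use d-separation in the following form [8, Proposition 3.25]. Consider the set consisting of $S\cup\{i,j\}$ and all its ancestors, and join two nodes if they lie in the family of a member of this set. Then $i$ and $j$ are d-connected given $S$ if and only if they are joined by a path that avoids $S$.

The role of the partial correlation is played by the largest conditional log odds ratio,
$$\mathrm{dep}(i,j|S)=\max_{a,a',b,b',e}\ \ln\frac{F^e(a,b)\,F^e(a',b')}{F^e(a,b')\,F^e(a',b)},\qquad F^e(a,b)=P(X_i=a,X_j=b,X_S=e).$$
On $\Omega$ it is comparable to the square root of the conditional mutual information. We study the volumes
$$V_{i,j|S}(\lambda)=\Pr\bigl(\mathrm{dep}(i,j|S)\le\lambda\bigr)$$
of tubes around conditional independence varieties, and the volume $V_G(\lambda)$ of the union of these tubes over all d-connected triples. Thus $V_G(\lambda)$ is the prior probability that $\lambda$-*strong-faithfulness* fails. This is the assumption behind the uniform consistency of the PC algorithm [17, 6].

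The function $\mathrm{dep}^2$ is comparable to a polynomial, the sum of the squared $2\times2$ minors of the matrices $F^e$. Hence the theory of real log canonical thresholds ([16], [9, §3]) gives
$$V_{i,j|S}(\lambda)\asymp\lambda^{\ell}(-\ln\lambda)^{m-1}\qquad(\lambda\to0),$$
where $m$ is a positive integer and $\ell=\ell(i,j|S)$ is the supremum of all $s$ with $\mathbb E\,\mathrm{dep}(i,j|S)^{-s}<\infty$. The exponent $\ell(G)$ of $V_G(\lambda)$ is the minimum of the $\ell(i,j|S)$ over all d-connected triples.

Meek [10] proved that the unfaithful parameters of a discrete network have measure zero, and he singled out near violations of faithfulness as the real issue for inference. Uhler, Raskutti, Bühlmann and Yu [15] bounded the Gaussian analogue of $V_G(\lambda)$. Already for trees it is at least $1-(1-\lambda)^{p-1}$, so strong-faithfulness at level $1/\sqrt n$ is typical only if the sample size $n$ is at least of order $p^2$. Lin, Uhler, Sturmfels and Bühlmann [9] showed that the exponents are governed by singularities and computed them for several classes of graphs, and Draisma [4] settled complete graphs. In that setting a conditional independence is a single equation, and the exponents are at most $1$.

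Much less is known for other models. Klimova, Uhler and Rudas [7] estimated such volumes for binary log-linear models, using log odds ratios. The sample size bounds of Zuk, Margel and Domany [18] take the strength of the weakest edge as given. Boeken, Forré and Mooij [2] proved that faithful nonparametric networks form an open dense set, which gives no rate.

Our main result, Theorem 4.1, states that
$$\frac{k(k-1)}2\ \le\ \ell(G)\ \le\ (k-1)^2 \tag{1}$$
for every DAG with at least one edge. Both bounds are attained. The content is the lower bound: no arrangement of cancelling paths and colliders produces a smaller exponent than a long Markov chain does.

Two statistical results accompany (1). The first concerns graphs of bounded degree with $p\to\infty$. The optimal sample size for learning them is of order $p^{2/(k-1)^2}\ln p$ (Theorem 5.1), which is much smaller than $p$ as soon as $k\ge3$. The second concerns continuous variables. After an arbitrarily small random perturbation of the conditional densities, $V_G(\lambda)\le C\exp(-\lambda^{-\gamma})$ for every DAG (Theorem 6.1), and the PC algorithm needs only $(\ln p)^{O(1)}$ samples on graphs of bounded degree (Theorem 6.2). Neither result assumes faithfulness in any form.

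Section 2 treats chains and complete graphs. Section 3 develops an averaging inequality for random matrices, and Section 4 uses it to prove (1). Sections 5 and 6 contain the two statistical results. Open questions are collected in Section 7.

## 2 Two classes of graphs

The extreme cases in (1) are chains and complete graphs. By a *chain of length $L$* in $G$ we mean a directed path $v_0\to\cdots\to v_L$ in which each of $v_1,\dots,v_L$ has only one parent.

**Example 2.1.** Let $k=3$ and $G=(1\to2\to3)$. The two transition matrices act on row vectors with sum zero by $2\times2$ matrices $M_1$ and $M_2$, and $\mathrm{dep}(1,3|\emptyset)\asymp\|M_1M_2\|$. The variety $M_1M_2=0$ has two components of codimension $4$, on which one factor vanishes. It has a third component of codimension $3$, on which both factors are singular. So a weak dependence between $X_1$ and $X_3$ is more likely than a weak edge. Theorem 4.1 will show that $\ell(G)=3$. ∎

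For $L\ge1$ define
$$\kappa(L)=\min\Bigl\{\tfrac12\bigl(r^2+e_1^2+\cdots+e_L^2\bigr)\ :\ e_t\in\mathbb Z_{\ge0},\ e_1+\cdots+e_L=r\Bigr\}.$$
Then $\kappa(1)=r^2$, $\kappa(2)=\lceil3r^2/4\rceil$, and $\kappa(L)=k(k-1)/2$ for $L\ge r$. By work of Aoyagi [1] and of Pepin Lehalleur and Rimányi [11] on deep linear networks, $\kappa(L)$ is the exact exponent for a product of $L$ matrices of size $r\times r$. We need only the elementary half of this.

**Proposition 2.2.** *If $i\to j$ is an edge, then $V_{i,j|\emptyset}(\lambda)\gtrsim\lambda^{r^2}$. If $v_0\to\cdots\to v_L$ is a chain, then $V_{v_0,v_L|\emptyset}(\lambda)\gtrsim\lambda^{\kappa(L)}$.*

*Proof.* The function dep is Lipschitz on $\Omega$. If it vanishes on a submanifold of codimension $\kappa$ that meets the interior of $\Omega$, then its tube has volume $\gtrsim\lambda^\kappa$.

For an edge, consider the $r^2$ differences $P(X_j=b\mid X_i=a)-P(X_j=b\mid X_i=k)$ with $a,b\in[r]$. When the other tables are fixed, they form a surjective linear function of $\theta_j$, which vanishes at the uniform table. This gives the first claim.

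For a chain, let $M_t$ be the action of $\theta_{v_t}$ on row vectors with sum zero. The map $\theta_{v_t}\mapsto M_t$ is a submersion that sends the uniform table to $0$. Require that $M_1\cdots M_t$ have rank $r-e_1-\cdots-e_t$ for every $t$. Given its predecessors, this imposes $e_t(e_1+\cdots+e_t)$ conditions on $M_t$. We obtain a cone that is a submanifold of codimension $\frac12(r^2+\sum e_t^2)$, and on it the product vanishes. ∎

The next lemma will also be used in high dimensions, so we record what its constant depends on.

**Lemma 2.3.** *Suppose that $i$ and $j$ are adjacent, or that $S$ contains a common child of $i$ and $j$. Then $V_{i,j|S}(\lambda)\le C\lambda^{r^2}$, where $C$ depends only on $k$, $\eta$, $|S|$ and the maximal in-degree.*

*Proof.* Let $\lambda\le1$ and $F=F^{(1,\dots,1)}$. In the tube,
$$|F(a,b)-\rho_bF(a,k)|\le C\lambda\quad(a,b\in[r]),\qquad\text{where }\rho_b=F(k,b)/F(k,k).$$
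We move a single table along $r^2$ directions, with coordinates $t_{ab}$. By Fubini's theorem it suffices to bound the Jacobian of the $r^2$ expressions above from below.

If $i\to j$, add $t_{ab}$ to $\theta_j(b\mid\cdot)$ and subtract it from $\theta_j(k\mid\cdot)$ in all rows with $x_i=a$. Row $k$ of $F$ does not change. The entry $F(a,b)$ changes by $W_{ab}t_{ab}$, and $F(a,k)$ changes by $-W_{ak}\sum_bt_{ab}$. Here the $W_{ab}\ge\eta^{|S|+1}$ do not depend on $\theta_j$. For each $a$ the Jacobian matrix is $\mathrm{diag}(W_{ab})+W_{ak}\,\rho\,\mathbf 1^T$, whose determinant is at least $\prod_{b\le r}W_{ab}$.

If $c\in S$ is a common child, add $t_{ab}$ to $\theta_c(1\mid\cdot)$ and subtract it from $\theta_c(k\mid\cdot)$ in all rows with $(x_i,x_j)=(a,b)$. Only $F(a,b)$ changes, and its slope is at least $\eta^{|S|+1}$. ∎

In particular, $V_G(\lambda)\asymp\lambda^{(k-1)^2}$ for every complete DAG with $p\ge2$. This is the discrete counterpart of [9, Theorem 4.1] and [4].

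## 3 A potential on positive semidefinite matrices

In a general graph, dependence does not travel through a product of matrices, because the other nodes couple the tables along a path. This section provides a quantity whose average can be controlled one table at a time, whatever the coupling.

Fix $\beta\in(0,1)$ and put $s=r(r-1)/2+\beta r$. As $\beta\to1$, the number $s$ increases to $k(k-1)/2$. For a positive semidefinite $r\times r$ matrix $A$ with leading principal minors $A_1,\dots,A_r$, define
$$\Phi(A)=(A_1A_2\cdots A_{r-1})^{-1/2}A_r^{-\beta/2},$$
with $\Phi(A)=\infty$ if $A$ is singular. We have
$$\Phi(t^2A)=t^{-s}\Phi(A),\qquad\Phi(A)\ge(\operatorname{tr}A)^{-s/2},\qquad\Phi(A)\le\Phi(A')\ \text{ if }A\succeq A'.$$
We write $y^{\otimes2}=yy^T$. The first lemma is a case of Gindikin's gamma integral [5, Chapter VII].

**Lemma 3.1.** *There is a measure $\nu$ on $r\times r$ matrices with $\Phi(A)=\int e^{-\operatorname{tr}(TAT^T)}\,d\nu(T)$. If $g_1,\dots,g_r$ are independent $\mathcal N(0,Q)$ vectors, then $\mathbb E\,\Phi(\sum_ag_a^{\otimes2})=C\,\Phi(Q)$ for a finite constant $C$.*

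*Proof.* Take $d\nu$ proportional to $\prod_bT_{bb}^{\beta-1}\,dT$ on lower triangular matrices with positive diagonal. Write $A=\Lambda\Lambda^T$ with $\Lambda$ lower triangular. The substitution $T\mapsto T\Lambda$ has Jacobian $(A_1\cdots A_r)^{1/2}$, and it multiplies $\prod T_{bb}$ by $A_r^{1/2}$. This gives the formula for positive definite $A$. The singular case follows by monotone convergence.

Leading principal minors are multiplicative under $A\mapsto\Lambda A\Lambda^T$, so the second claim reduces to $Q=I$. In that case the diagonal entries of the Cholesky factor of $\sum g_a^{\otimes2}$ are independent, and the $b$-th is $\chi$-distributed with $r-b+1$ degrees of freedom. It enters $\Phi$ with exponent $-(r-b+\beta)$, which is integrable because $\beta<1$. ∎

**Lemma 3.2.** *Let $\xi_1,\dots,\xi_r$ be bounded random vectors in $\mathbb R^N$ with a bounded joint density, and let $\mathcal P\subset\mathbb R^N$ be finite. For affine maps $L_1,\dots,L_r:\mathbb R^N\to\mathbb R^r$ put $y_a=L_a(\xi_a)$ and $M_a=\sum_{z\in\mathcal P}L_a(z)^{\otimes2}$. Then both*
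$$\mathbb E\,\Phi\Bigl(\sum_ay_a^{\otimes2}\Bigr)\qquad\text{and}\qquad\mathbb E\prod_a\|y_a\|^{-s/r}$$
*are at most $C\prod_a\Phi(M_a)^{1/r}$. The constant depends only on $r$, $N$, $\beta$, $\mathcal P$ and the two bounds. In particular it does not depend on the $L_a$.*

*Proof.* At the cost of a constant factor, we may take the $\xi_a$ to be independent standard Gaussian vectors. Write $L_a(\xi)=b_a+H_a\xi$ and $Q_a=H_aH_a^T+b_ab_a^T$. Then $M_a\preceq CQ_a$, so it suffices to prove the bounds with $Q_a$ in place of $M_a$.

For $y\sim\mathcal N(b,\Sigma)$ we have
$$\mathbb E\,e^{-\|y\|^2}=\det(I+2\Sigma)^{-1/2}e^{-b^T(I+2\Sigma)^{-1}b}\le\det(I+2\Sigma+2bb^T)^{-1/2},$$
because $e^{-x}\le(1+2x)^{-1/2}$ for $x\ge0$. Hence, with $g_a\sim\mathcal N(0,Q_a)$,
$$\mathbb E\,e^{-\|Ty_a\|^2}\le\mathbb E\,e^{-\|Tg_a\|^2}\quad\text{for every matrix }T. \tag{2}$$
Lemma 3.1, inequality (2) and Hölder's inequality give
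$$\mathbb E\,\Phi\Bigl(\sum_ay_a^{\otimes2}\Bigr)\le\int\prod_a\mathbb E\,e^{-\|Tg_a\|^2}d\nu\le\prod_a\Bigl(\int\bigl(\mathbb E\,e^{-\|Tg_a\|^2}\bigr)^rd\nu\Bigr)^{1/r}=C\prod_a\Phi(Q_a)^{1/r}.$$

For the second bound, integrate (2) with $T=tI$ against $t^{s/r-1}dt$. This gives $\mathbb E\|y_a\|^{-s/r}\le\mathbb E\|g_a\|^{-s/r}$. Let $\sigma_1^2\ge\cdots\ge\sigma_r^2$ be the eigenvalues of $Q_a$. In an eigenbasis, $g_a$ has coordinates $\sigma_b\gamma_b$ with independent standard normal $\gamma_b$, and
$$\|g_a\|^{-s/r}\le\prod_b|\sigma_b\gamma_b|^{-(r-b+\beta)/r}.$$
Each $(r-b+\beta)/r$ is less than $1$, so $(\mathbb E\|g_a\|^{-s/r})^r\le C\prod_b\sigma_b^{-(r-b+\beta)}$. The last product is at most $\Phi(Q_a)$, since the $b$-th leading minor of $Q_a$ is at most $(\sigma_1\cdots\sigma_b)^2$. ∎

We iterate this along a directed path $w_0\to w_1\to\cdots\to w_h$ in $G$, where $h\ge0$. Let $x$ range over the configurations of a set of nodes containing the path, all other nodes having fixed values. Let $N(x)\in\mathbb R^r$ be any function that does not depend on the tables $\theta_{w_1},\dots,\theta_{w_h}$. For $y\in[r]$ and $b\in[r]^h$ put
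$$Y(y)=\sum_{x:\ x_{w_h}=y}N(x)\prod_{t=1}^h\theta_{w_t}(x),\qquad Z(y;b)=\sum_{x:\ (x_{w_0},\dots,x_{w_h})=(y,b)}N(x).$$

**Lemma 3.3.** *Averaging over $\theta_{w_1},\dots,\theta_{w_h}$, we have*
$$\mathbb E\,\Phi\Bigl(\sum_{y\in[r]}Y(y)^{\otimes2}\Bigr)\le C\prod_{b\in[r]^h}\Phi\Bigl(\sum_{y\in[r]}Z(y;b)^{\otimes2}\Bigr)^{1/r^h},$$
*with $C$ independent of $N$. If $h\ge1$, the same bound holds for $\mathbb E\prod_{y\in[r]}\|Y(y)\|^{-s/r}$.*

*Proof.* For $h=0$ the two sides agree. For $h\ge1$, the vectors $\xi_y=\theta_{w_h}(y\mid\cdot)$ with $y\in[r]$ are the free coordinates of the last table, and $Y(y)$ is linear in $\xi_y$. Apply Lemma 3.2, where $\mathcal P$ consists of the indicator functions of the events $x_{w_{h-1}}=y'$ for $y'\in[r]$. Evaluating $Y(y)$ at these points gives the vectors $Y(y')$ of the shorter path $w_0\to\cdots\to w_{h-1}$, for the function $N(x)\mathbf 1[x_{w_h}=y]$. Now use Hölder's inequality over $y$ and induction on $h$. ∎

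## 4 Bounding the volume for arbitrary graphs

**Theorem 4.1.** *Let $G$ be any DAG, and let $i$ and $j$ be d-connected given $S$. Then*
$$\mathbb E\,\mathrm{dep}(i,j|S)^{-s}<\infty\qquad\text{for all }0<s<k(k-1)/2.$$
*Consequently $V_G(\lambda)=O\bigl(\lambda^{k(k-1)/2}(-\ln\lambda)^{m-1}\bigr)$ for some $m$, and (1) holds if $G$ has an edge.*

The theorem concerns one triple at a time, so it also applies when some nodes are hidden. The proof walks from $i$ to $j$, averaging over tables and removing them. The walk passes through the table of a child whenever it can. It moves to a parent only when no child leads to $j$.

**Definition 4.2.** Fix $j$. A *stage* consists of

- a set $W\ni j$ of *free* nodes and a disjoint set $R$ of *fixed* nodes;
- a set of *active* nodes, whose families lie in $W\cup R$;
- a *current* node $u\in W$.

The *block* of an active node $v$ is $\mathrm{fam}(v)\cap W$. The blocks form a hypergraph on $W$, and "component" refers to this hypergraph. The stage is *admissible* if

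(a) every active free node other than $u$ and $j$ has an active child, and

(b) $u$ and $j$ lie in the same component.

Given values $e\in[r]^R$ of the fixed nodes, the *weight* of $x\in[k]^W$ is the product of the tables of the active nodes. All weights lie in $[\eta^p,1]$. Let $F_a\in\mathbb R^k$ be the vector whose $b$-th entry is the total weight of the configurations with $x_u=a$ and $x_j=b$.

For $F\in\mathbb R^k$ let $|F|$ be the sum of its entries, and let $\bar F\in\mathbb R^r$ consist of its first $r$ entries. Put
$$[F]=\bar F/|F|,\qquad\pi_\rho(F)=\bar F-|F|\rho\quad(\rho\in\mathbb R^r).$$
The map $\pi_\rho$ is linear, and $\pi_\rho(F)=|F|([F]-\rho)$ when $|F|\ne0$. The dependence of $x_j$ on $x_u$ is recorded by the matrix
$$A^e=\sum_{a,a'\in[k]}\bigl([F_a]-[F_{a'}]\bigr)^{\otimes2}.$$

In this section constants depend only on $G,k,\eta,\beta$. For symmetric matrices, $A\gtrsim A'$ means that $CA\succeq A'$. We shall use two comparisons:
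$$A^e\gtrsim\sum_{a\in[r]}\pi_\rho(F_a)^{\otimes2}\quad\text{if }\rho\text{ is a convex combination of the }[F_a], \tag{3}$$
$$A^e\lesssim\sum_{a\in[r]}\pi_\rho(F_a)^{\otimes2}\quad\text{if }\rho=[F_1+\cdots+F_k]. \tag{4}$$
Both follow from the Cauchy–Schwarz inequality and $|F_a|\asymp1$. For (4), note that $\pi_\rho(F_k)=-\sum_{a\in[r]}\pi_\rho(F_a)$.

**Proposition 4.3.** *For every admissible stage,*
$$\mathbb E\prod_{e\in[r]^R}\Phi(A^e)^{1/r^{|R|}}<\infty.$$

*Proof.* We use induction on the number of active nodes. If $u=j$, then $A^e$ is a constant positive definite matrix. Assume that $u\ne j$.

*Step 1: the next stage.* Let $K_0$ be the component of $j$ after $u$ is removed from all blocks. By (b), some block contains $u$ and meets $K_0$.

Suppose first that $u$ has an active child whose block meets $K_0$. Call this child $c$. We make $c$ inactive and we fix $u$, so the new fixed set is $R'=R\cup\{u\}$.

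Otherwise $u$ is active, and its own block is the only one that joins it to $K_0$. We call this case (U), and we put $c=u$ and $R'=R$. Discard all tables whose blocks miss $K_0$, and all free nodes outside $K_0\cup\{u\}$. This multiplies each $F_a$ by a positive scalar, so $A^e$ is unchanged. Condition (a) persists, and $u$ now has no active child.

In either case, repeatedly delete an active free node other than $j$ that has no active child, together with its table. Let $B$ be the set of deleted nodes. In case (U) it contains $u$. By (a), every node of $B$ has a directed path to $c$ whose other nodes all lie in $B$.

Let $K\subseteq K_0$ be the component of $j$ in what remains. Some $w\in K$ lies in the block of $c$ or of a node of $B$. Indeed, if $K=K_0$, then the block of $c$ meets $K$. If $K\neq K_0$, then a block joining $K$ to $K_0\setminus K$ must have been removed. There are therefore three cases.

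- **(U)** There is a path $w=w_0\to w_1\to\cdots\to w_h=u$ with $w\in K$ and $w_1,\dots,w_h\in B$.
- **(D)** We have $c\ne u$ and $c\in K$. We then take $w=c$.
- **(C)** We have $c\ne u$ and $c\notin K$. There is a path $w=w_0\to\cdots\to w_h\to c$ with $h\ge0$, $w\in K$ and $w_1,\dots,w_h\in B$.

The next stage has free set $K$, fixed set $R'$ and current node $w$. Its active nodes are the remaining ones whose blocks meet $K$. It is admissible, and it has fewer active nodes. For $e'\in[r]^{R'}$, let $H_1,\dots,H_k$ be its weight vectors and $A'=A'^{\,e'}$ its matrix. Put $\rho'=[H_1+\cdots+H_k]$. None of these depends on the tables of $B\cup\{c\}$.

In cases (U) and (C), let $N_0(x)$ be $\pi_{\rho'}(\mathbf e_{x_j})$ times the product of the active tables of the old stage other than those of $c,w_1,\dots,w_h$. Here $\mathbf e_b$ is a unit vector. When we sum over $x$, the tables of $B\setminus\{w_1,\dots,w_h\}$ sum to $1$ in reverse topological order, and the rest factors over components. So for $N=N_0$, the vectors in Lemma 3.3 are
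$$Z(y;b)=\gamma\,\pi_{\rho'}(H_y)\qquad\text{with }\gamma\asymp1. \tag{5}$$
By (4), applied to the next stage, $\sum_yZ(y;b)^{\otimes2}\gtrsim A'$.

*Step 2: case (U).* Summing over $x_u$ shows that $\sum_aF_a$ is a multiple of $\sum_yH_y$. Hence $\rho'$ is a convex combination of the $[F_a]$. Moreover $\pi_{\rho'}(F_a)=Y(a)$ for $N=N_0$. By (3), Lemma 3.3 and (5), averaging over $\theta_{w_1},\dots,\theta_{w_h}$ gives
$$\mathbb E\,\Phi(A^e)\le C\,\Phi(A'^{\,e}).$$
Hölder's inequality over $e$ and the induction hypothesis finish this case.

*Step 3: averaging over $\theta_c$ in cases (D) and (C).* For $a\in[r]$, let $\xi_a$ consist of the free coordinates of the rows of $\theta_c$ with $x_u=a$. Then $F_a$ is an affine function of $\xi_a$ that does not involve the other $\xi_{a'}$. The point $\rho=[F_k]$ depends on none of them.

A *rule* $\tau$ is a choice of these rows in which every row is a unit vector. Let $F_a^\tau$ be the resulting value of $F_a$. We apply (3) and Lemma 3.2, with $\mathcal P$ the set of rules:
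$$\mathbb E\,\Phi(A^e)\le C\prod_{a\in[r]}\Phi(M^{(e,a)})^{1/r},\qquad M^{(e,a)}=\sum_\tau\pi_\rho(F_a^\tau)^{\otimes2}. \tag{6}$$
Here the average is over $\xi_1,\dots,\xi_r$.

Fix $e'=(e,a)$ and drop these indices. If $F^{\tau'}\ne0$, then $|F^{\tau'}|\asymp1$, and
$$\pi_{[F^{\tau'}]}(F^\tau)=\pi_\rho(F^\tau)-\frac{|F^\tau|}{|F^{\tau'}|}\,\pi_\rho(F^{\tau'}).$$
Therefore
$$M\gtrsim\pi_{[F^{\tau'}]}(F^\tau)^{\otimes2}. \tag{7}$$
The right side no longer depends on $\theta_c$. We now choose suitable rules and define a scalar $\delta=\delta^{e'}$.

In case (D), the constant rule with output $y$ gives $F^\tau=\gamma H_y$ with $\gamma\asymp1$. By (7), $M\gtrsim A'$. Put $\delta=1$.

In case (C) with $c$ fixed, let $z\in[r]$ be the value of $c$, and let $\tau'$ be the constant rule with output $z$. Then $[F^{\tau'}]=\rho'$. Let $\tau_y$ output $z$ if $x_{w_h}=y$, and $k$ otherwise. Then $\pi_{\rho'}(F^{\tau_y})=Y(y)$ for $N=N_0$. Put $\delta=1$.

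In case (C) with $c$ free, let $K_c\ne K$ be the component of $c$ after the deletions of Step 1. Let $g(z)$ be the total weight of the configurations of $K_c$ with $x_c=z$, computed from the remaining tables whose blocks meet $K_c$. Choose $z,z'$ to maximize
$$\delta=|g(z)-g(z')|.$$
Let $\tau'$ be the constant rule with output $z'$. Again $[F^{\tau'}]=\rho'$, so $\pi_{\rho'}(F^{\tau'})=0$. Let $\tau_y$ output $z$ if $x_{w_h}=y$, and $z'$ otherwise. Then
$$\pi_{\rho'}(F^{\tau_y})=\pi_{\rho'}(F^{\tau_y}-F^{\tau'})=Y(y)\quad\text{for }N=\bigl(\mathbf 1[x_c=z]-\mathbf 1[x_c=z']\bigr)N_0.$$
The factorization behind (5) now gives $Z(y;b)=\gamma\,(g(z)-g(z'))\,\pi_{\rho'}(H_y)$ with $\gamma\asymp1$.

In both versions of (C) we thus have $M\gtrsim\sum_yY(y)^{\otimes2}$ and $\sum_yZ(y;b)^{\otimes2}\gtrsim\delta^2A'$. By Lemma 3.3, the average of $\Phi(M)$ over $\theta_{w_1},\dots,\theta_{w_h}$ is at most $C\delta^{-s}\Phi(A')$. The same bound holds in case (D).

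We combine this with (6), using Hölder's inequality over $e$ and over $a$:
$$\mathbb E\prod_e\Phi(A^e)^{1/r^{|R|}}\le C\ \mathbb E\prod_{e'}(\delta^{e'})^{-s/r^{|R'|}}\cdot\mathbb E\prod_{e'}\Phi(A'^{\,e'})^{1/r^{|R'|}}. \tag{8}$$
The expectation factors because the $\delta^{e'}$ and the $A'^{\,e'}$ depend on disjoint sets of tables. The last factor is finite by induction. It remains to bound the first factor in case (C) with $c$ free.

*Step 4: the scalar $\delta$.* Starting at $c$, follow active children of the old stage, as (a) permits. We never meet $u$ or $B$, since these nodes are ancestors of $c$. We never meet $j$, since $c\notin K$. So we obtain a path $c=d_0\to d_1\to\cdots\to d_{h'}$ with $h'\geq 1$, whose last node is fixed and whose other nodes lie in $K_c$.

Hold all coordinates of $e'$ constant except the value $y\in[r]$ of $d_{h'}$. Write $\delta_y$ for the corresponding scalar, and put
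$$Y(y)=\bigl(g(z)-g(k)\bigr)_{z\in[r]},\qquad\text{so that }\|Y(y)\|\le\sqrt r\,\delta_y.$$
These vectors have the form of Lemma 3.3 for the path $d_0,\dots,d_{h'}$. The function $N(x)$ is $n(x_c)$ times the other tables that enter $g$, where $n(z)=\mathbf e_z$ for $z\in[r]$ and $n(k)=-(1,\dots,1)$. Thus $Z(y;b)=\gamma\,\mathbf e_y$ with $\gamma\asymp1$, and $\sum_yZ(y;b)^{\otimes2}\gtrsim I$.

The second assertion of Lemma 3.3 gives $\mathbb E\prod_y\delta_y^{-s/r}\le C$. Hölder's inequality over the other coordinates of $e'$ shows that the first factor in (8) is finite. ∎

*Proof of Theorem 4.1.* Let the active nodes be $S\cup\{i,j\}$ and all their ancestors. Take $R=S$ and $u=i$, and let the other active nodes be free. Condition (a) is clear, and (b) is the d-connection criterion of Section 1.

Here $[F_a]$ lists the conditional probabilities of $X_j$ given $X_i=a$ and $X_S=e$. These change by at most $\mathrm{dep}(i,j|S)$ when $a$ changes. Hence
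$$\Phi(A^e)\ge(\operatorname{tr}A^e)^{-s/2}\gtrsim\mathrm{dep}(i,j|S)^{-s}$$
for every $e$. Apply Proposition 4.3 and let $\beta\to1$. The upper bound in (1) follows from Proposition 2.2. ∎

**Corollary 4.4.** *Let $G$ be a DAG with at least one edge.*

1. *If $k=2$, then $\ell(G)=1$. If $G$ contains a chain of length $k-1$, then $\ell(G)=k(k-1)/2$.*
2. *Among strictly positive tables, the unfaithful ones have codimension at least $k(k-1)/2$.*
3. *With $n$ samples and a suitable threshold, the prior probability that the PC algorithm fails is $O(n^{-k(k-1)/4})$, up to a power of $\ln n$.*

*Proof.* Part 1 combines (1) with Proposition 2.2. Part 2 follows from the first paragraph of the proof of that proposition, since $\eta$ is arbitrary. For part 3, take $\lambda=C\sqrt{(\ln n)/n}$ and declare independence when the empirical value of dep is at most $\lambda/2$. By Hoeffding's inequality, all empirical values are within $\lambda/3$ of the true ones, except with probability $O(n^{-k^2})$. So the failure probability is at most $V_G(\lambda)+O(n^{-k^2})$. ∎

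## 5 Sample size in high dimensions

We now fix $k$, $\eta$ and a bound $D\ge1$ on the degree, and let $p$ grow. An estimator *fails* if it does not return the Markov equivalence class of $G$, that is, its skeleton and v-structures. Probabilities refer to both the random tables and the $n$ independent samples. Constants depend only on $k,\eta,D$.

**Theorem 5.1.** *There are constants $C_1,C_2>0$ such that the following holds for large $p$.*

1. *If $n\ge C_1\,p^{2/(k-1)^2}\ln p$, then a polynomial-time estimator fails with probability at most $1/4$ on every DAG of degree at most $D$.*
2. *If $n\le C_2\,p^{2/(k-1)^2}\ln p$, then every estimator fails with probability at least $1/2$ on some DAG of degree at most $D$.*

The estimator first finds Markov blankets by the test of Bresler, Mossel and Sly [3]. It then orients edges by a one-sided version of the conservative rule of Ramsey, Spirtes and Zhang [12]. It relies only on the dependences covered by Lemma 2.3, and so avoids the singular component seen in Example 2.1.

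*Proof of part 1.* The Markov blanket $\mathrm{mb}(i)$ consists of the parents of $i$, its children, and their other parents. It has at most $D^2$ elements. Consider the triples $(i,j,S)$ with $S\subseteq\mathrm{mb}(i)\cup\mathrm{mb}(j)$ that satisfy the hypothesis of Lemma 2.3. There are $O(p)$ of them. So if $\lambda$ is a small constant times $p^{-1/r^2}$, they all have $\mathrm{dep}>\lambda$ with probability at least $7/8$.

Every marginal cell on at most $2D^2+2$ variables has probability at least $\eta^{2D^2+2}$. By Hoeffding's inequality, $n\ge C\lambda^{-2}\ln p$ samples estimate all values of dep with $|S|\le2D^2$ to within $\lambda/3$, with probability at least $7/8$. Assume both events, and *accept* a triple if its estimate is at most $\lambda/2$.

Say that a set $T$ with $|T|\le D^2$ *passes* for $i$ if $(i,j,T\cup T')$ is accepted for all $T'$ with $|T'|\le D^2$ and all $j$ for which this is a valid triple. The set $\mathrm{mb}(i)$ passes. Suppose that $T$ omits some $j\in\mathrm{mb}(i)$, and take $T'=\mathrm{mb}(i)\setminus\{j\}$. The conditional law of $X_i$ depends only on its blanket, so
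$$\mathrm{dep}(i,j|T\cup T')=\mathrm{dep}(i,j|T')>\lambda.$$
Hence $\mathrm{mb}(i)$ is the smallest set that passes.

From now on use only sets $S\subseteq\mathrm{mb}(i)\cup\mathrm{mb}(j)$. Join $i$ and $j$ if $j\in\mathrm{mb}(i)$ and no $(i,j,S)$ is accepted. This gives the true skeleton, because two non-adjacent nodes are d-separated by the parents of the one that comes later in a topological order.

Finally, let $i-c-j$ be a path with $i$ and $j$ non-adjacent. Declare it a v-structure if no $(i,j,S)$ with $c\in S$ is accepted. If $c$ is a collider, all these triples are rejected. If not, the separating set just described contains $c$ and is accepted. The running time is $n\,p^{O(D^2)}$. ∎

*Proof of part 2.* Take $\lfloor p/3\rfloor$ left nodes, and call the others right nodes. Choose a uniformly random injection $\sigma$ from left to right, and let the edges be $u\to\sigma(u)$.

For a right node $v$, let $\mu_v$ be the row $\theta_v(\cdot\mid k)$ if $v$ has a parent, and its only row otherwise. The $\mu_v$ are independent and uniform on the simplex of allowed rows, and they are independent of $\sigma$. Let $\Sigma^\circ$ be this simplex shrunk by the factor $1/2$ about its center. For a left node $u$, let $d_u$ list the differences $\theta_{\sigma(u)}(\cdot\mid a)-\mu_{\sigma(u)}$ for $a\in[r]$.

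Call $u$ *weak* if $\mu_{\sigma(u)}\in\Sigma^\circ$ and $\|d_u\|\le\lambda$. These events are independent, with probability $\asymp\lambda^{r^2}$. For $\lambda=Cp^{-1/r^2}$, a weak node exists with probability at least $9/10$. Let $u$ be the first one.

Reveal to the estimator the node $u$, all $\mu_v$, all differences, the tables of the left nodes, and all edges other than $u\to\sigma(u)$. The joint density of $\sigma$ and the parameters is constant on its support. For small $\lambda$, adding the differences $d_u$ to any point of $\Sigma^\circ$ gives allowed rows. So $\sigma(u)$ is conditionally uniform on the right nodes $v$ that have $\mu_v\in\Sigma^\circ$ and are not matched otherwise. With probability at least $9/10$ there are at least $\sqrt p$ such nodes.

Each choice of $v$ gives a different skeleton. It also gives a distribution whose Kullback–Leibler divergence from the network without this edge is at most $C\lambda^2$. By Fano's inequality, the probability of success is at most
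$$\frac15+\frac{Cn\lambda^2+\ln2}{\frac12\ln p}.$$
This is below $1/2$ if $C_2$ is small and $p$ is large. ∎

The PC algorithm does not achieve this rate. It starts by testing each pair for marginal independence. Suppose that each such test uses only the data of that pair and has level at most $1/2$.

**Proposition 5.2.** *Let $G$ be the disjoint union of $p/3$ chains of length $2$. The PC algorithm succeeds with probability at most $\exp(-\varepsilon\,p\,n^{-\kappa(2)/2})$, for a constant $\varepsilon>0$. Hence it needs $n\gtrsim p^{2/\lceil3(k-1)^2/4\rceil}$ to succeed with probability $1/2$.*

*Proof.* Consider one chain $i\to c\to j$, and a small constant $\varepsilon'$. By Proposition 2.2, $\mathrm{dep}(i,j|\emptyset)\le\varepsilon'/\sqrt n$ with probability $\gtrsim n^{-\kappa(2)/2}$. In that event, the $n$ samples of $(X_i,X_j)$ are within total variation distance $1/4$ of samples from a product distribution. The test then accepts with probability at least $1/4$.

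If it accepts, the recorded separating set is empty, so the algorithm either gets the skeleton wrong or reports a v-structure at $c$. These events are independent for different chains. ∎

For ternary variables, the optimal sample size is thus of order $p^{1/2}\ln p$, while the PC algorithm needs at least order $p^{2/3}$. In the Gaussian trees of [9], singularities cost logarithmic factors. Here they cost a power of $p$.

## 6 Continuous variables

Now let each $X_v$ take values in $[0,1]$. In the spirit of smoothed analysis [13], we start from an arbitrary network, which may be unfaithful, and perturb it slightly. Let $\theta_v^0$ be conditional densities with values in $[2\eta,\Gamma]$ and Lipschitz constant at most $\Gamma$.

Fix a Lipschitz function $\chi:\mathbb R\to[0,1]$ that vanishes outside $[0,\frac12]$ and has $\chi(\frac14)=1$. Put $\psi(x)=\chi(x)-\chi(x-\frac12)$, so that $\int\psi=0$ and $\psi\chi=\chi^2$. The functions $\chi_{t,m}(x)=\chi(2^tx-m)$ and $\psi_{t,m}(x)=\psi(2^tx-m)$ are supported in the *cell* $[m2^{-t},(m+1)2^{-t}]$. For $\alpha>1$ and $0<\varepsilon\le\eta$, define
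$$\theta_v=\theta_v^0+\varepsilon\sum_{t\ge1}2^{-\alpha t}\sum_{\mathbf m}\xi_{v,t,\mathbf m}\ \psi_{t,m_v}(x_v)\prod_{w\in\mathrm{pa}(v)}\chi_{t,m_w}(x_w). \tag{9}$$
Here $\mathbf m$ runs over the assignments of cells to $\mathrm{fam}(v)$, and the $\xi_{v,t,\mathbf m}$ are independent and uniform on $[-1,1]$.

Each $\theta_v$ is a Lipschitz conditional density with values in $[\eta,\Gamma+\eta]$. By the choice of $\varepsilon$, $\alpha$ and $\chi$, the perturbation can be made arbitrarily small and of any finite order of smoothness. We define dep as before, with densities in place of probabilities. Constants may depend on $\eta,\Gamma,\chi,\alpha,\varepsilon$, but not otherwise on $\theta^0$.

Given $(i,j,S)$, call a node *inner* if it is not in $S\cup\{i,j\}$. A set $U$ of nodes is a *witness* if

(i) every inner node of $U$ has a child in $U$;

(ii) the families of the nodes of $U$ cover $i$ and $j$;

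(iii) $U$ is connected, where two nodes are linked if their families share an inner node.

Every d-connected triple has a witness. Take a path as in the criterion of Section 1, and take the nodes whose families supply its steps. For each of these nodes, add a shortest directed path to $S\cup\{i,j\}$.

**Theorem 6.1.** *If $(i,j,S)$ has a witness $U$, then*
$$V_{i,j|S}(\lambda)\le C\exp(-\lambda^{-\gamma}).$$
*The constants $C,\gamma>0$ depend on the graph only through $|U|$, $|S|$ and the maximal in-degree. In particular, $V_G(\lambda)$ satisfies a bound of this form for every DAG $G$.*

*Proof.* We may assume that $\lambda$ is small. Let $q$ be a large integer, and let $t$ be minimal with $2^t>q^2$. Choose a bijection $\nu:[q]^2\to[q^2]$.

For each $(a,b)\in[q]^2$, assign cell $a$ to $i$, cell $b$ to $j$, cell $0$ to the nodes of $S$, and cell $\nu(a,b)$ to all inner nodes. For $v\in U$, let $\xi_v^{ab}$ be the coefficient of level $t$ in (9) that belongs to this assignment. These coefficients are distinct, because $\mathrm{fam}(v)$ contains either an inner node or both $i$ and $j$. We condition on all other coefficients.

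Let $z_a=2^{-t}(a+\frac14)$, and let $F(a,b)$ be the density of $(X_i,X_j,X_S)$ at $(z_a,z_b,z_0,\dots,z_0)$. These values are bounded above and below. If $\mathrm{dep}\le\lambda$, then
$$|F(a,b)-F(a,0)F(0,b)/F(0,0)|\le C\lambda.$$
Round the $2q$ numbers $F(a,0)$ and $F(0,b)/F(0,0)$ to multiples of $\lambda$. We see that the matrix $F=(F(a,b))_{a,b\in[q]}$ is entrywise within $C\lambda$ of one of $(C/\lambda)^{2q}$ fixed matrices $Y$.

The matrix $F$ is affine in each block $\xi_v=(\xi_v^{ab})_{a,b}$. Let $F^{\rm top}$ be its part that involves all $|U|$ blocks. Two families that share an inner node must use the same cell there. So (ii) and (iii) imply
$$F^{\rm top}(a,b)=w_{ab}\prod_{v\in U}\xi_v^{ab}$$
for some numbers $w_{ab}$.

By (i) and $\psi\chi=\chi^2$, the integrand that defines $w_{ab}$ is nonnegative. Restrict each inner variable in the families of $U$ to the set where its factor $\chi$ is at least $\frac12$. This set has measure $\gtrsim2^{-t}$. Bound below by $\eta$ the remaining densities of the nodes in these families and in $S$. All other densities integrate to $1$. This gives $w_{ab}\ge q^{-K}/C$ for a constant $K\ge1$.

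At the cost of a factor $C^{q^2}$, replace the $\xi_v^{ab}$ by standard Gaussians. We use a Gaussian form of Weyl differencing. If $f=\langle\xi_v,f_1\rangle+f_0$, where $f_0$ and $f_1$ do not involve $\xi_v$, then
$$|\mathbb E\,e^{\mathrm if}|\le\mathbb E\,e^{-\|f_1\|^2/2}=\mathbb E\,e^{\mathrm i\langle\xi_v,f_1\rangle}.$$
Apply this to each block in turn, starting from $f=\langle Z,F-Y\rangle/\lambda$. Then average over a standard Gaussian matrix $Z$. With Frobenius norms, we obtain
$$\mathbb E\,e^{-\|F-Y\|^2/2\lambda^2}\le\mathbb E\,e^{-\|F^{\rm top}\|^2/2\lambda^2}\le\prod_{a,b}C(\lambda/w_{ab})^{1/2}.$$
The last step uses independence and $e^{-x^2/2}\le|x|^{-1/2}$. Therefore
$$V_{i,j|S}(\lambda)\le C^{q^2}\lambda^{-2q}(\lambda q^K)^{q^2/2}.$$
Take $q=\lfloor\lambda^{-1/(2K)}\rfloor$. For small $\lambda$ the right side is at most $(C\lambda^{1/8})^{q^2}\le e^{-q^2}$. This proves the theorem with $\gamma=1/(2K)$. ∎

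**Theorem 6.2.** *Fix $D$. There is a constant $K'$ such that the following holds for large $p$, for every DAG of degree at most $D$, and for every $\theta^0$. With $n\ge(\ln p)^{K'}$ samples from the network (9), the PC algorithm with histogram tests recovers the Markov equivalence class with probability at least $1-1/p$.*

*Proof.* Consider the triples with $|S|\le D$ of the following three kinds:

- $i$ and $j$ are adjacent;
- $S$ contains a common child of $i$ and $j$;
- there is a path $i-v-j$ on which $v$ is not a collider, and $v\notin S$.

In each case, the heads of the one or two edges involved form a witness. Take $\lambda=(\ln p)^{-2/\gamma}$. By Theorem 6.1, all these triples have $\mathrm{dep}>\lambda$, except with probability $Cp^{D+2}e^{-(\ln p)^2}$.

Each variable occurs in at most $D+1$ factors of the joint density. So the logarithm of every marginal density on at most $D+2$ variables is Lipschitz, uniformly in $p$. Discretizing at mesh $h$ therefore changes dep by $O(h)$. Take $h$ to be a small multiple of $\lambda$. The cells have probability at least $(\eta h)^{D+2}$. By Hoeffding's inequality, $n\ge C\lambda^{-2D-6}\ln p$ samples estimate all values of dep with $|S|\le D$ to within $\lambda/3$, except with probability $1/(2p)$.

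Run the PC algorithm with threshold $\lambda/2$. No true edge is deleted. Every other edge is deleted, at the latest when the parents of its later endpoint are tested. For a path $i-v-j$ with $i$ and $j$ non-adjacent, the recorded separating set contains $v$ exactly when $v$ is not a collider. So the skeleton and the v-structures are correct. ∎

## 7 Discussion

The volume computations of [15] and [9] suggest that strong-faithfulness cannot be expected in high dimensions. Our results locate the source of that conclusion. In linear Gaussian and binary models, a dependence can vanish in codimension one. With $k$ states the codimension is quadratic in $k$, singularities reduce the exponent by less than half, and for $k\ge3$ typical sparse networks can be learned from far fewer samples than variables.

The lower bound $\eta$ on the tables cannot be dropped. In the graph $i\leftarrow v\to j$, the table of $v$ is within $\lambda$ of a unit vector with probability $\asymp\lambda^{k-1}$ under the uniform prior on the whole simplex. If the other two tables stay away from the boundary, this makes $\mathrm{dep}(i,j|\emptyset)=O(\lambda)$. So nearly deterministic variables are a separate source of weak dependence.

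We have determined $\ell(G)$ for all binary networks, for complete graphs, and for all graphs that contain a chain of length $k-1$. For the remaining graphs we have proved only the bounds (1) and Proposition 2.2. We have also made no attempt to optimize the exponents $\gamma$ and $K'$ in Section 6.

**Problem 7.1.** Is $\ell(G)$ always one of the numbers $\kappa(L)$? If so, which property of $G$ determines $L$?

Our proof follows a single route from $i$ to $j$. An answer would seem to require an averaging inequality that uses two disjoint routes at once.
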